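# Volume growth, spectral gaps and absolutely continuous spectrum for Hardy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devyver proved that $W^{-1}P$ has essential spectrum $[1,\infty)$ when the Hardy weight $W$ is built from a pair of approximate solutions satisfying two decay conditions and a volume condition. We prove a stronger theorem for general weights with complete Agmon metric. It is a sharp Brooks-type inequality, with a remainder term that is positive whenever the essential spectrum has a gap. Minimal exponential growth of a single subsolution therefore excludes gaps. If the growth is minimal up to a constant factor and the spectrum below $1$ is finite, then the absolutely continuous spectrum fills $[1,\infty)$. We give applications to manifolds, convex domains and minimal submanifolds.

## 1. Introduction

### Setting

Let $\Omega$ be a connected noncompact manifold without boundary. Let $\nu$ be a measure whose density is locally bounded above and away from zero. Let $P=-\operatorname{div}(A\nabla)+c$, where $A$ and $c$ are real, measurable and locally bounded, and $A$ is symmetric and locally uniformly elliptic. Norms and scalar products of gradients are taken with respect to $A$. The form of $P$ is
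$$q(f,g)=\int(\nabla f\cdot\nabla\bar g+cf\bar g)\,d\nu,\qquad q(f)=q(f,f).$$

Let $W\in L^\infty_{\rm loc}$ be positive a.e. Put $m=W\nu$, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(m)$. When $q\ge -C\|\cdot\|^2$ on $C_c^\infty(\Omega)$, the closure of $q$ defines a self-adjoint operator $H=W^{-1}P$ in $L^2(m)$. The Hardy inequality $q(f)\ge\int W|f|^2d\nu$ says that $H\geq1$.

The spectrum below $\lambda$ is *finite* if $1_{(-\infty,\lambda)}(H)$ has finite rank. We say that $H$ has *full a.c. spectrum* if, on some reducing subspace, it is unitarily equivalent to multiplication by $\lambda$ in $L^2([1,\infty),d\lambda)$.

### Previous results

Suppose that $u_0,u_1$ are positive and locally Lipschitz outside a compact set, and that
$$t:=\tfrac12\log(u_1/u_0)\to\infty\ \text{ at infinity},\qquad W=|\nabla t|^2\ \text{ near infinity}.\tag{1}$$
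Put $\mu=u_0u_1m$. When $Pu_j$ is a function, put $\varepsilon_j=Pu_j/(Wu_j)$.

The main theorem of Devyver [9] assumes (1), $u_j\in C^{1,\alpha}_{\rm loc}$, $q\ge0$, and:

* **(D1)** $\varepsilon_0+\varepsilon_1=o(t^{-2})$;
* **(D2)** $\varepsilon_0-\varepsilon_1=o(t^{-1})$;
* **(D3)** $t_*\mu$ is absolutely continuous, has infinite mass and grows subexponentially.

It concludes that $\sigma_{\rm ess}(H)=[1,\infty)$ and that the spectrum below $1$ is finite. For the optimal weights built from *exact* solutions, Devyver, Fraas and Pinchover [10] also obtain absolutely continuous spectrum. They use an invariant subspace of radial functions, which is not available for approximate solutions. Das, Keller and Pinchover [7] recently constructed strictly positive optimal weights by a formula different from (1).

Brooks [4] bounded the bottom of the essential spectrum of a manifold by its volume growth. Li and Wang [14] sharpened this, and [9, §5] extends it to Hardy weights. Concerning the case of equality, Mari, Ranieri, Sampaio and Vitório [15] proved the following. If a complete $n$-manifold has $\mathrm{Ric}\ge-(n-1)K(r)$, with $K\downarrow1$ and $\int^\infty(K-1)<\infty$, and its spectrum starts at $(n-1)^2/4$, then its spectrum is a half-line. They also localize this to an end.

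### New results

Fix a proper, locally Lipschitz function $t:\Omega\to[0,\infty)$ with $|\nabla t|^2\le W$. An example is the distance from a point in a complete Agmon metric. Let $u\ge0$ be an $H^1_{\rm loc}$ weak subsolution, $Pu\le0$, in some set $\{t>t_0\}$. Assume that $u$ does not vanish identically near infinity. Put
$$\mathcal V(T)=\int_{\{t_0+1<t<T\}}u^2\,dm$$
if this is unbounded in $T$, and $\mathcal V(T)=\big(\int_{\{t>T\}}u^2dm\big)^{-1}$ otherwise. Set
$$\kappa=\liminf_{T\to\infty}\frac{\log\mathcal V(T)}{2T}.$$

For closed $E\subset[1,\infty)$, let $G_E$ be the Green function of $\mathbb C\setminus E$, with singularity $-\log|z-x|$. If $E$ is polar or empty, put $G_E\equiv+\infty$.

**Theorem 1.** *Suppose that $q$ is bounded below and that $E:=\sigma_{\rm ess}(H)\subset[1,\infty)$.*

**(a)** *We have*
$$\kappa\ \ge\ 1+\frac1{2\pi}\int_{[1,\infty)\setminus E}\frac{G_E(0,x)}{\sqrt{x-1}}\,dx.\tag{2}$$
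*In particular, if $\kappa\le1$, then $\sigma_{\rm ess}(H)=[1,\infty)$.*

**(b)** *If the spectrum below $1$ is finite and $\liminf_{T\to\infty}e^{-2T}\mathcal V(T)<\infty$, then $H$ has full a.c. spectrum.*

The Brooks inequality is $\kappa\ge1$. Thus equality in it excludes gaps, with no hypothesis on curvature, on $Pt$, or on the form of $W$. For pairs we obtain the following.

**Theorem 2.** *Assume (1). In each case below, $q$ is automatically bounded below.*

**(a)** *If $\varepsilon_0,\varepsilon_1\to0$ at infinity, then $\sigma_{\rm ess}(H)=[1,\infty)$.*

**(b)** *If $2t^2(\varepsilon_0+\varepsilon_1)+t(\varepsilon_1-\varepsilon_0)\ge-1$ near infinity, then the spectrum below $1$ is finite.*

**(c)** *Suppose that $|\varepsilon_j|\le\omega(t)$, where $\omega$ is continuous, integrable and tends to $0$. If the spectrum below $1$ is finite, then $H$ has full a.c. spectrum.*

**(d)** *Suppose that $u_0,u_1$ are supersolutions near infinity, so that $Pu_j$ are nonnegative measures. Suppose that $u_1Pu_0+u_0Pu_1$ has finite mass near infinity, and that $\mu\{t_0<t<T\}$ is not $o(T)$, for a large fixed $t_0$. Then $\sigma_{\rm ess}(H)=[1,\infty)$, the spectrum below $1$ is finite, and $H$ has full a.c. spectrum.*

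Parts (a) and (b) contain Devyver's theorem. They show that (D3) is unnecessary and that no decay rate is needed for the essential spectrum. For a pair of supersolutions, (D1) alone gives full a.c. spectrum, by (b) and (c).

Section 6 contains applications. Section 7 shows that (2) is an equality for periodic operators on the line, and that the growth condition in Theorem 1(b) cannot be relaxed by any factor tending to infinity. We do not claim that singular spectrum is absent.

**Sources of the method.** For half-line Schrödinger operators, Eichinger and Lukić [11] bound the growth of solutions below by the Martin function of $\mathbb C\setminus E$. Inequality (2) is an analogue in any dimension. Part (b) is inspired by Bessonov and Denisov's link between wave fronts and the Szegő condition for strings [3], and by Denisov's use of Green function asymptotics [8]. Lemma 5 combines Agmon's weights [1] with a Phragmén–Lindelöf argument in the spirit of [6].

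## 2. Preliminaries

Let $H^1_c$ denote the compactly supported $H^1$ functions. A *multiplier* is a function $\xi=\theta(t)$, with $\theta$ real, bounded, Lipschitz and piecewise $C^1$. It satisfies $|\nabla\xi|^2\le\theta'(t)^2W$. The product rule gives
$$q(\xi f)=\operatorname{Re}q(f,\xi^2f)+\int|\nabla\xi|^2|f|^2d\nu\tag{3}$$
for $f\in H^1_{\rm loc}$, provided $f$ or $\xi$ has compact support. Since $W>0$ a.e., Rellich's theorem gives, for every smooth domain $U\Subset\Omega$ and every $\epsilon>0$,
$$\int_U|f|^2d\nu\le\epsilon\int_U|\nabla f|^2d\nu+C_\epsilon\int_U|f|^2dm.\tag{4}$$

Suppose that $q$ is bounded below. If $|\xi|\le1/2$, adding (3) for $\xi$ and for $\sqrt{1-\xi^2}$ gives $q(\xi f)\le q(f)+C\|f\|^2$. With (4), this shows that the form norm controls all local $H^1$ norms. In particular $q$ is closable.

The form domain $\mathcal Q$ therefore contains $H^1_c$ and embeds continuously in $H^1_{\rm loc}$. Multipliers act boundedly on $\mathcal Q$, and (3) extends to $\mathcal Q$. By lower semicontinuity, every real $f\in\mathcal Q$ has $|f|\in\mathcal Q$ and $q(|f|)\le q(f)$.

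The next lemma is a standard Allegretto–Piepenbrink statement.

**Lemma 3.** *Suppose that, outside a compact set, $\psi$ is positive, locally Lipschitz and satisfies $(P-\lambda W)\psi\ge0$. Then $q$ is bounded below and the spectrum below $\lambda$ is finite.*

*Proof.* After enlarging the compact set $K$, we may assume that $\psi$ is positive and locally Lipschitz on $\Omega$. Put $q_\lambda=q-\lambda\langle\cdot,\cdot\rangle$. For compactly supported Lipschitz $f$,
$$q_\lambda(\psi f)=\int\psi^2|\nabla f|^2d\nu+q_\lambda(\psi,\psi|f|^2).\tag{5}$$
Take a smooth domain $U\Subset\Omega$ containing $K$, and $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. The last term of (5) is at least
$$q_\lambda(\psi,\chi\psi|f|^2)\ge-C\int_U(|f||\nabla f|+|f|^2)\,d\nu.$$
Hence
$$q_\lambda(\psi f)\ge C^{-1}\int_U|\nabla f|^2d\nu-C\int_U|f|^2d\nu.$$
By (4), $q$ is bounded below. The right side is nonnegative when $f$ is orthogonal to finitely many Neumann eigenfunctions of $U$. So $q_\lambda$ has finite index. ∎

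## 3. Decaying solutions

In Sections 3 and 4 we assume the hypotheses of Theorem 1. Let $\mathcal N$ be the space of $g\in\mathcal Q$ that solve $Pg=0$ outside some compact set. Put
$$\rho_g(T)=\|1_{\{t>T\}}g\|.$$
We first find an element of $\mathcal N$ that does not decay too fast.

**Lemma 4.** *For every finite-rank spectral projection $\Pi$ of $H$, there is $g\in\mathcal N$ with $\Pi g=0$ and*
$$\liminf_{T\to\infty}\rho_g(T)^2\,\mathcal V(T+3)>0.\tag{6}$$

*Proof.* It suffices to obtain (6). Indeed, $\Pi C_c^\infty=\operatorname{ran}\Pi$, so we can then subtract a test function from $g$ to get $\Pi g=0$.

*Step 1: a positive resolvent.* The projection $\Pi_0=1_{(-\infty,1/2)}(H)$ has finite rank, and $q(f)+C\|\Pi_0f\|^2\ge\frac12\|f\|^2$. Also $\|\Pi_01_{\{t>a\}}\|\to0$ as $a\to\infty$. So there are $a>t_0+1$ and $\beta>0$ with
$$q_1(f):=q(f)+\beta\|1_{\{t\le a\}}f\|^2\ge\tfrac14\|f\|^2.$$
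Let $H_1$ be the operator of $q_1$. For compactly supported $0\le\phi\in L^2(m)$, put $g_\phi=H_1^{-1}\phi\in\mathcal N$. This is the unique real minimizer of $q_1(f)-2\langle f,\phi\rangle$. Replacing $f$ by $|f|$ does not increase that functional, so $g_\phi\ge0$.

*Step 2: a flux inequality.* For $T>a$ put $\chi_T=\min\{1,(t-T-1)_+\}$ and
$$J_T(g)=\int(u\nabla g-g\nabla u)\cdot\nabla\chi_T\,d\nu.$$
Fix $b>a$. The functional $J_b$ is bounded on $\mathcal Q$ and compactly supported. Hence $J_b(g)=q_1(g,g_*)$ for some real $g_*\in\mathcal N$.

Take $g=g_\phi$, and $T>b$ so large that $\operatorname{supp}\phi\subset\{t<T\}$. Put $\xi=\chi_b-\chi_T\ge0$. Since $u$ is a subsolution and $\xi g\geq0$,
$$\int\chi_bu\phi\,dm=q(\xi u,g)=q(u,\xi g)+J_b(g)-J_T(g)\le\langle\phi,g_*\rangle+|J_T(g)|.\tag{7}$$

Let $B_T=\{T<t<T+3\}$. Let $\eta$ be the piecewise linear multiplier that vanishes off $B_T$ and equals $1$ for $T+1\le t\le T+2$. Then
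$$J_T(g)=q(\chi_T\eta u,\eta g)-q(\eta u,\chi_T\eta g).$$
Both $\eta$ and $\chi_T\eta$ are $1$-Lipschitz functions of $t$. If $\tilde\eta$ is either of them and $f\in\{u,g\}$, then (3) gives $q(\tilde\eta f)\le\|1_{B_T}f\|^2$. On functions supported in $\{t>a\}$ we have $q=q_1\ge0$. By the Cauchy–Schwarz inequality,
$$|J_T(g)|\le2\|1_{B_T}u\|\,\rho_g(T).\tag{8}$$

*Step 3: a dichotomy.* Suppose that the right side of (8) has positive lower limit for some $\phi$. Then $u$ is not square integrable near infinity. So $\|1_{B_T}u\|^2\le\mathcal V(T+3)$, and $g_\phi$ satisfies (6).

Otherwise (7) gives $\int\chi_bu\phi\,dm\le\langle\phi,g_*\rangle$ for all $\phi$, so $0\le\chi_bu\le g_*$. Then $u$ is square integrable near infinity, and $\rho_{g_*}(T)^2\ge1/\mathcal V(T+3)$ for large $T$. ∎

The next lemma is a form of finite propagation speed. Fix $\zeta_0\ge1$ with $H-1\ge-\zeta_0^2$. For $g\in\mathcal N$ and $\|f\|=1$, define
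$$\Gamma(s)=\langle\cos(s\sqrt{H-1})g,f\rangle-\cosh(s)\langle g,f\rangle,\qquad\Psi(z)=\langle H(H-z)^{-1}g,f\rangle.$$
Then $|\Gamma(s)|\le2\|g\|e^{\zeta_0|s|}$. By the spectral theorem,
$$\int_0^\infty e^{-\zeta s}\Gamma(s)\,ds=\frac{\zeta}{z}\Psi(z),\qquad z=1-\zeta^2,\quad\operatorname{Re}\zeta>\zeta_0.\tag{9}$$

**Lemma 5.** *For each $g\in\mathcal N$ there is $t_g$ with the following property. If $d>0$ and $f$ vanishes on $\{t\le t_g+d\}$, then $\Gamma(s)=0$ for $|s|\le d$.*

*Proof.* Choose $t_g$ so that $Pg=0$ in $\{t>t_g-2\}$. Let $\zeta$ be real and large, and put $w=g+z(H-z)^{-1}g\in\mathcal Q$. Then $\|w\|\le\|g\|$ and $\Psi(z)=\langle w,f\rangle$. Moreover,
$$q(w,\varphi)-z\langle w,\varphi\rangle=q(g,\varphi)\qquad(\varphi\in\mathcal Q).$$

Let $\xi=\theta(t)$, where $\theta$ is continuous, vanishes up to $t_g-1$, is linear on $[t_g-1,t_g]$, and equals $\exp((\zeta-1)\min\{s-t_g,d\})$ for $s\ge t_g$. Approximating $w$ by test functions shows that $q(g,\xi^2w)=0$. So (3) gives
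$$(\zeta^2-\zeta_0^2)\|\xi w\|^2\le\int|\nabla\xi|^2|w|^2d\nu\le\|w\|^2+(\zeta-1)^2\|\xi w\|^2.$$
For large $\zeta$ this yields $\|\xi w\|\le\|g\|$. Hence $|\Psi(z)|\le\|g\|e^{-(\zeta-1)d}$.

The function $\zeta\mapsto\int_0^de^{\zeta(d-s)}\Gamma(s)\,ds$ is entire of exponential type, and bounded for $\operatorname{Re}\zeta\le0$. By (9) and the last estimate, it tends to $0$ along the positive axis. The Phragmén–Lindelöf theorem in the two right quadrants shows that it is bounded, so it is zero. Thus $\Gamma=0$ on $[0,d]$. Finally, $\Gamma$ is even. ∎

## 4. Proof of Theorem 1

In both parts we take $g$ from Lemma 4 and apply Lemma 5 to
$$f_d=1_{\{t>t_g+d\}}\,g/\rho_g(t_g+d).$$
Note that $\|f_d\|=1$ and $\langle g,f_d\rangle=\rho_g(t_g+d)$.

### Part (a)

*Step 1: a harmonic comparison function.* For an integer $N\ge2$, let
$$E_N=\{x\ge1:\operatorname{dist}(x,E)\le1/N\}\cup[N,\infty).$$
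This is a finite union of nondegenerate closed intervals, and $E_N\downarrow E$. Extend $G_{E_N}(\cdot,x)$ by zero to $E_N$. Define
$$M(z)=\operatorname{Re}\sqrt{1-z}+U(z),\qquad U(z)=\frac1{2\pi}\int_{[1,\infty)\setminus E_N}\frac{G_{E_N}(z,x)}{\sqrt{x-1}}\,dx,$$
where the square root has nonnegative real part.

All boundary points of $\mathbb C\setminus E_N$, including $\infty$, are regular. Comparison with $\mathbb C\setminus[N+1,\infty)$ gives $G_{E_N}(z,x)\le C+\log^+(1/|z-x|)$ for $x\in[1,N]\setminus E_N$. The integrands defining $U$ are therefore uniformly integrable. So $U$ is continuous, vanishes on $E_N$, and tends to $0$ at infinity.

The distributional Laplacian of $\operatorname{Re}\sqrt{1-z}$ is the measure $(x-1)^{-1/2}dx$ on $[1,\infty)$. Off $E_N$, the Laplacian of $U$ cancels it. Thus $M$ is nonnegative and uniformly continuous on $\mathbb C$, vanishes on $E_N$, and is harmonic off $E_N$. Also $M(0)\geq1$.

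*Step 2: decay at the rate $M(0)$.* Fix $0<\epsilon<1$ and put $Z=\{x\in\mathbb R:M(x)>\epsilon/2\}$. The set $\overline Z\cap\sigma(H)$ is compact and disjoint from $E$. So $\Pi=1_Z(H)$ has finite rank. Take $g$ from Lemma 4 for this $\Pi$, and take $f=f_d$.

The open set $D=\{M>\epsilon\}$ contains $0$. It has positive distance from $\{M\le\epsilon/2\}$, which contains both the point $N$ and the support of the spectral measure of $g$. Hence
$$\Psi(z)=\int\frac{\lambda}{\lambda-z}\,d\sigma_{g,f_d}(\lambda),$$
with $\sigma_{g,f_d}$ the complex spectral measure, is holomorphic near $\overline D$. It satisfies
$$\Psi(0)=\rho_g(t_g+d),\qquad|\Psi(z)|\le C_1|z-N|\quad(z\in\overline D),$$
where $C_1$ does not depend on $d$.

The function
$$v(z)=\log\frac{|\Psi(z)|}{C_1|z-N|}+d\,(M(z)-\epsilon)$$
is subharmonic in $D$ and nonpositive on $\partial D$. It is also bounded above in $D$. To see this, write $\zeta=\sqrt{1-z}$. Where $\operatorname{Re}\zeta\le\zeta_0+1$, the function $M$ is bounded. Where $\operatorname{Re}\zeta\ge\zeta_0+1$, Lemma 5 and (9) give
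$$|\Psi(z)|\le2\|g\|\,|z|\,e^{-d(\operatorname{Re}\zeta-\zeta_0)},$$
while $M-\operatorname{Re}\zeta=U$ is bounded.

The complement of $D$ contains a half-line. The extended maximum principle for subharmonic functions that are bounded above [16, §3.6] therefore lets us ignore the boundary point $\infty$. So $v(0)\le0$, that is,
$$\rho_g(t_g+d)\le C_1N\,e^{-d(M(0)-\epsilon)}.$$
By (6), $\kappa\ge M(0)-\epsilon$.

*Step 3.* Let $\epsilon\to0$ and then $N\to\infty$. Since $G_{E_N}\uparrow G_E$, monotone convergence gives (2). If the closed set $E$ is not all of $[1,\infty)$, it omits an interval, and the integral in (2) is positive. ∎

### Part (b)

Take $g$ from Lemma 4 with $\Pi=1_{(-\infty,1)}(H)$. By (6) and the growth hypothesis,
$$\limsup_{d\to\infty}e^d\rho_g(t_g+d)>0.\tag{10}$$
Let $\varrho$ be the finite even measure on $\mathbb R$ whose image under $k\mapsto1+k^2$ is the spectral measure $\sigma_g$ of $g$. Project $f_d$ onto the cyclic subspace of $g$. This gives an even function $\psi_d$ in the unit ball of $L^2(\varrho)$ such that
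$$\langle\varphi(H)g,f_d\rangle=\int\varphi(1+k^2)\psi_d(k)\,d\varrho(k)$$
for all bounded Borel functions $\varphi$ on $[1,\infty)$. By evenness and Lemma 5 with $s=\tau-d$,
$$\int e^{i\tau k}\,e^{-idk}\psi_d(k)\,d\varrho(k)=\rho_g(t_g+d)\cosh(d-\tau),\qquad0\le\tau\le2d.$$

Taking $\tau=0$ shows that $e^d\rho_g(t_g+d)$ is bounded. By (10), there is a sequence $d\to\infty$ along which $\frac12e^d\rho_g(t_g+d)\to\ell>0$ and $e^{-idk}\psi_d\rightharpoonup\psi$ weakly in $L^2(\varrho)$. In the limit,
$$\int e^{i\tau k}\psi\,d\varrho=\ell e^{-\tau}=\frac\ell\pi\int\frac{e^{i\tau k}}{1+k^2}\,dk\qquad(\tau\ge0).$$

We use two classical theorems of F. and M. Riesz [12, Ch. II]. First, a finite complex measure on $\mathbb R$ that annihilates $e^{i\tau k}$ for all $\tau\ge0$ has the form $p(k)\,dk$, with $p$ in the Hardy space $\mathcal H^1$ of the upper half-plane. Second, a nonzero function in $\mathcal H^1$ is nonzero a.e. on $\mathbb R$.

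By the first theorem,
$$\psi\,d\varrho=p_1\,dk,\qquad p_1=p+\frac{\ell}{\pi(1+k^2)},\qquad p\in\mathcal H^1.$$
The function
$$\frac{k-i}{k+i}\,p_1=\frac{k-i}{k+i}\,p+\frac{\ell}{\pi(k+i)^2}$$
belongs to $\mathcal H^1$ and does not vanish at $i$. By the second theorem, $p_1\ne0$ a.e.

So every $\varrho$-null set is Lebesgue-null. The absolutely continuous part of $\sigma_g$ is therefore equivalent to Lebesgue measure on $[1,\infty)$. The cyclic subspace of the absolutely continuous component of $g$ is the required reducing subspace. ∎

## 5. Proof of Theorem 2

Choose $t_0$ large and redefine $t$ to equal $t_0$ on a compact set. We may then assume that $t$ is as in Theorem 1 and that all hypotheses hold on $\{t>t_0\}$. We work on that set, and identify a function $f$ with the measure $f\nu$. Put
$$h=\sqrt{u_0u_1},\qquad\alpha_0=u_1Pu_0,\qquad\alpha_1=u_0Pu_1.$$
Then $u_0=he^{-t}$ and $u_1=he^t$. In cases (a)–(c), $\alpha_j=\varepsilon_j\mu$.

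We need two identities. First, for $F\in C^2$,
$$hP(hF(t))=(F-F'')\mu+\tfrac12(F-F')\alpha_0+\tfrac12(F+F')\alpha_1.\tag{11}$$
Indeed, $hF(t)$ is homogeneous of degree one in $(u_0,u_1)$. Its partial derivatives are $\Phi_0=\frac12e^t(F-F')$ and $\Phi_1=\frac12e^{-t}(F+F')$. The weak chain rule gives
$$P(hF)=\sum_j\Phi_jPu_j-\sum_j\nabla\Phi_j\cdot\nabla u_j,$$
and the last sum equals $(F''-F)hW$.

Second, for $\theta\in C_c^\infty(t_0,\infty)$,
$$\int\theta(t)\,d(\alpha_1-\alpha_0)=q(u_1,\theta(t)u_0)-q(u_0,\theta(t)u_1)=2\int\theta'(t)\,d\mu.$$
Hence $t_*\mu=S(s)\,ds$, where $S$ is locally of bounded variation and
$$2S'=t_*(\alpha_0-\alpha_1).\tag{12}$$

**Part (b).** With $F(s)=\sqrt s$, (11) becomes
$$h(P-W)(h\sqrt t)=\tfrac14t^{-3/2}\big[1+2t^2(\varepsilon_0+\varepsilon_1)+t(\varepsilon_1-\varepsilon_0)\big]\mu\ge0.$$
Apply Lemma 3.

**Parts (a) and (c).** By (11) with $F=1$, for every $\lambda<1$ we have $(P-\lambda W)h\ge0$ near infinity. By Lemma 3, $q$ is bounded below and $\sigma_{\rm ess}(H)\subset[1,\infty)$.

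In both cases we may assume $|\varepsilon_j|\le\omega(t)\le1$, with $\omega$ continuous and tending to $0$. Put $I(T)=\int_{t_0}^T\omega$. By (12), $|S'|\le\omega S$. Since $S\not\equiv0$, it follows that $C^{-1}e^{-I}\le S\le Ce^I$.

Let $y$ solve $y'+y=\omega$ with $y(t_0)=0$. Then $y\ge0$ and $\int_{t_0}^Ty\le I(T)$. Put $F(s)=\exp(s+\int_{t_0}^sy)$ and $u=hF(t)$. By (11),
$$hPu=F\big[-2y-y^2-y'-\tfrac y2\varepsilon_0+(1+\tfrac y2)\varepsilon_1\big]\mu\le Fy(\omega-1)\mu\le0.$$
So $u$ is a subsolution. The measure $t_*(u^2m)$ has density $F^2S$, which lies between $C^{-1}e^{2s-I(s)}$ and $Ce^{2s+3I(s)}$. Hence $u$ is not square integrable, and $\mathcal V(T)\le Ce^{2T+3I(T)}$.

In (a), $I(T)=o(T)$. In (c), $I$ is bounded. Theorem 1 gives both conclusions.

**Part (d).** By (11), $(P-W)h\ge0$. By Lemma 3, $q$ is bounded below and the spectrum below $1$ is finite. By (12), $S$ has a finite limit at infinity, and the hypothesis on $\mu$ makes this limit positive.

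It suffices to find a solution $u$ near infinity that satisfies $0\le u\le u_1$ and is not square integrable. Then $\mathcal V(T)\le Ce^{2T}$, and Theorem 1 applies.

Let $D_R=\{t_0+1<t<R\}$. By (5) with $\psi=h$, and by (4), $q$ is coercive on $H^1_0(D_R)$. So Dirichlet problems in $D_R$ are uniquely solvable, and the comparison principle holds. Let $Pv_R=0$ in $D_R$, with $v_R-u_1\in H^1_0(D_R)$. Then $0\le v_R\le u_1$. By Caccioppoli's inequality, along some sequence $R\to\infty$ the $v_R$ converge weakly in $H^1_{\rm loc}$ to a solution $u$ with $0\le u\le u_1$.

Fix a nonzero $0\le\theta\in C_c^\infty(0,1)$ and put $F_0=\frac12e^{-|\cdot|}*\theta$. Then $F_0-F_0''=\theta$ and $|F_0'|\le F_0\le Ce^{-|s|}$. For large $T$ put
$$\phi=h\,\theta(t-T),\qquad w=hF_0(t-T).$$
By (11), $Pw\ge W\phi$. Since $S$ has a finite positive limit,
$$\|\phi\|\le C,\qquad\int u_1\phi\,dm\ge C^{-1}e^T.$$
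For $R>T+1$, let $z_R\in H^1_0(D_R)$ solve $Pz_R=W\phi$. By comparison, $z_R\le w$. Therefore
$$\int(u_1-v_R)\phi\,dm=q(u_1,z_R)\le\int w\,d(Pu_1)\le Ce^T\int e^{-2(T-t)_+}\,d\alpha_1.$$
The right side does not depend on $R$, and it is $o(e^T)$ by dominated convergence. Thus $\int u\phi\,dm\to\infty$ as $T\to\infty$, while $\|\phi\|$ stays bounded. So $u$ is not square integrable. ∎

## 6. Applications

### Complete manifolds

**Corollary 6.** *Let $X$ be a complete connected Riemannian manifold of infinite volume, let $B_R$ be the balls about a point $o$, and let $a>0$.*

1. *If $\sigma_{\rm ess}(-\Delta)\subset[a^2,\infty)$ and $\liminf R^{-1}\log\operatorname{vol}B_R\le2a$, then $\sigma_{\rm ess}(-\Delta)=[a^2,\infty)$.*
2. *If $-\Delta\ge a^2$ and $\liminf e^{-2aR}\operatorname{vol}B_R<\infty$, then $-a^{-2}\Delta$ has full a.c. spectrum.*

*Proof.* Apply Theorem 1 with $W=a^2$, $t=a\operatorname{dist}(o,\cdot)$ and $u=1$. ∎

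The hypotheses of [15] quoted in the introduction imply $\operatorname{vol}B_R\le Ce^{(n-1)R}$, as noted there. So Corollary 6 replaces their curvature hypothesis by a volume bound. Under their own hypotheses, it strengthens their conclusion to absolutely continuous spectrum.

### Improved Hardy inequalities in domains

Let $\Omega\subset\mathbb R^n$ be a bounded domain, let $\delta$ be the distance to its boundary, and let $L>\sup\delta$. Put
$$Y_0(s)=s/L,\qquad Y_{k+1}=(1-\log Y_k)^{-1},\qquad p_i=Y_1\cdots Y_i\quad(p_0=1).$$
The weights of Barbatis, Filippas and Tertikas [2] are $\mathcal J_i(\delta)$, where $\mathcal J_i(s)=p_i(s)^2/(4s^2)$.

**Corollary 7.** *Suppose that $\Omega$ is either convex or of class $C^2$. For every $i\ge0$, the operator $\mathcal J_i(\delta)^{-1}\big(-\Delta-\sum_{k<i}\mathcal J_k(\delta)\big)$ has essential spectrum $[1,\infty)$, finite spectrum below $1$, and full a.c. spectrum.*

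Devyver proved the first two conclusions for $C^2$ domains.

*Proof.* Put $f_0=(sY_i/p_i)^{1/2}$, $f_1=f_0/Y_i$ and $u_j=f_j(\delta)$. Since $Y_i'/Y_i=p_i/s$, condition (1) holds with $t=-\frac12\log Y_i(\delta)$.

Both $f_j$ solve $-f''=\sum_{k<i}\mathcal J_kf$. This is clear for $i=0$. The induction step is (11) in one variable, with $F(t)=1$ and $F(t)=1+2t$. Hence $Pu_j=-f_j'(\delta)\Delta\delta$. For small $s$,
$$0\le f_j'\le Cf_j/s,\qquad f_0f_1=s/p_i,\qquad p_i^{-1}\le p_i^{-2}\le Cs^{-1/2}.$$

If $\Omega$ is $C^2$, then $\Delta\delta$ is bounded near the boundary. So $|\varepsilon_j|\le C\delta^{1/2}\le Ce^{-t}$, because $Y_i\ge Y_0$. Theorem 2(a)–(c) applies.

If $\Omega$ is convex, then $\delta$ is concave, so the $u_j$ are supersolutions near the boundary. Let $a(s)$ be the area of $\{\delta=s\}$ and let $r_0$ be the inradius. The convex set $\{\delta\ge s\}$ contains a copy of $\Omega$ scaled by $1-s/r_0$. Hence
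$$(1-s/r_0)^{n-1}|\partial\Omega|\le a(s)\le|\partial\Omega|.$$
By the coarea formula, $\delta_*(-\Delta\delta)=-a'$. So $(-\Delta\delta)(\{\delta<s\})\le Cs$. It follows that $\alpha_j\le C\delta^{-1/2}(-\Delta\delta)$ has finite mass near the boundary. Finally, $\mu=\frac12|\nabla t|\,dx$, so $S\to\frac12|\partial\Omega|$. Theorem 2(d) applies. ∎

### Minimal submanifolds

Let $\Sigma^n$, $n\ge3$, be a connected, properly immersed minimal submanifold of Euclidean space, without boundary. Let $r$ be the Euclidean distance to a fixed point. Put $W=(n-2)^2/(4r^2)$ and $\Theta(R)=R^{-n}\operatorname{vol}\{r<R\}$.

**Corollary 8.** *If $\liminf_{R\to\infty}\log\Theta(R)/\log R=0$, then $-W^{-1}\Delta_\Sigma$ has spectrum $[1,\infty)$. If $\Theta$ is bounded, then it has full a.c. spectrum.*

*Proof.* Carron's inequality [5] says that $H\ge1$. Remove the finite set $r^{-1}(0)$, which has zero capacity. Take $t=\frac{n-2}2|\log r|$ and $u=1$. By the monotonicity formula, $\Theta$ is nondecreasing. So $\int W=\infty$, and a dyadic decomposition gives $\mathcal V(T)\le C\Theta(R)R^{n-2}$, where $R^{n-2}=e^{2T}$. Apply Theorem 1. ∎

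Devyver obtained the first conclusion assuming finite total curvature, which implies that $\Theta$ is bounded. Corollary 8 needs no curvature condition. It covers, for example, every connected smooth affine algebraic variety of complex dimension at least two.

### Weights from Green potentials

The following are the weights of [7] in the linear case with zero potential.

**Corollary 9.** *Let $c=0$ and $0<f\in L^1(\nu)\cap L^\infty_{\rm loc}$. Suppose that $G>0$ is locally Lipschitz, solves $PG=f$, and tends to $0$ at infinity. For $W=|\nabla G|^2/(4G^2)+f/(2G)$, the operator $H$ has spectrum $[1,\infty)$ and full a.c. spectrum.*

*Proof.* Since $(P-W)\sqrt G=0$, (5) gives $H\ge1$. Take $t=\frac12\log(\max G/G)$ and $u=1$. Testing $PG=f$ with $\min\{s,(G-s)_+\}$ gives
$$s\int_{\{G>2s\}}f\,d\nu\le\int_{\{s<G<2s\}}|\nabla G|^2d\nu\le s\int f\,d\nu.$$
Summing dyadically shows that $\int_{\{G>s\}}W\,d\nu$ is comparable to $1/s$ for small $s$. So $\mathcal V(T)\le Ce^{2T}$, and Theorem 1 applies. ∎

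## 7. Sharpness

Take $\Omega=\mathbb R$, $P=-d^2/dx^2+c$, $W=1$ and $t=|x|$. The pair $u_0=e^{-|x|}$, $u_1=e^{|x|}$ satisfies (1), with $\varepsilon_0=\varepsilon_1=c-1$.

**Equality in (2).** Let $c$ be continuous and periodic, with $\inf\sigma(H)=1$. By Floquet theory, the Lyapunov exponent $\gamma(z)$ is continuous, is harmonic off $E$, vanishes on $E$, and satisfies $\gamma(z)\le\operatorname{Re}\sqrt{1-z}+C$. A positive Floquet solution of $Pu=0$ has $\kappa=\gamma(0)$.

Let $M_E$ be the increasing limit of the functions $M$ of Section 4. Then $M_E(0)$ is the right side of (2), so it is finite. By Harnack's theorem, $M_E$ is harmonic off $E$. The harmonic function $\gamma-M_E$ is bounded above and has nonpositive upper limits on $E$. By the extended maximum principle, $\gamma(0)\le M_E(0)$. So (2) is an equality.

For the Mathieu potential $c=\text{const}+\eta\cos x$ with $\eta\neq0$, the spectrum has gaps. As $\eta\to0$, we have $\kappa\to1$ and $\sup|\varepsilon_j|\to0$. So the threshold $\kappa\le1$ cannot be raised. Also, in Theorem 2(a), "tends to zero" cannot be replaced by "is small".

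**The conditions for a.c. spectrum.** Let
$$V(x)=\sum_{n\ge1}n^{-1/2}\varphi(x-x_n),$$
where $0\le\varphi\in C_c^\infty(0,1)$ is nonzero, $1\le x_n\uparrow\infty$ and $x_n/x_{n+1}\to0$. The amplitudes tend to zero and are not square summable. By Kiselev, Last and Simon [13], the half-line operator $-d^2/dx^2+V$ then has purely singular continuous spectrum in $(0,\infty)$. For $c=1+V(|x|)$, it follows that $H\ge1$ has no a.c. spectrum.

The even solution of $Pu=0$ with $u(0)=1$ satisfies $(u+u')'\le(1+V)(u+u')$ for $x>0$. Hence
$$\mathcal V(T)\le\exp\Big(2T+2\int_0^TV\Big).$$
By choosing the $x_n$ sparse, we can make $\int_0^TV$ diverge as slowly as we please. Thus, for any $\Lambda(T)\to\infty$, Theorem 1(b) fails under the weaker bound $\mathcal V(T)\le\Lambda(T)e^{2T}$. The same example shows that the integrability hypotheses in Theorem 2(c) and (d) cannot be replaced by any prescribed rate of divergence.

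**The constant in Theorem 2(b).** If $c=1-\beta/x^2$ for large $|x|$, the hypothesis reads $\beta\le1/4$. For $\beta>1/4$, Kneser's oscillation theorem gives infinitely many eigenvalues below $1$.
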